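\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\begin{center}
{\LARGE A short proof of uniqueness for phaseless inverse scattering in 3-d}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A point source in a medium with a compactly supported potential $q(x)$,
$x\in\mathbb{R}^3$, generates a complex valued solution of the Schr\"{o}dinger
equation. The phaseless inverse scattering problem asks for $q$ when the
detectors record only the modulus of this solution. Klibanov \cite{K1} proved
that the modulus recorded close to the sources determines $q$. His proof goes
through the complex zeros of the field as a function of the frequency. We give
a shorter proof in which these zeros play no role. The phase is recovered at one
frequency at a time, by a single application of Green's formula.

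We work in the setting of \cite{K1}. Let
$\Omega\subset G_1\subset G\subset\mathbb{R}^3$ be bounded domains, with $G_1$
convex and $S=\partial G_1\in C^1$. Let $\varepsilon\in(0,1)$, and let every
point of $S$ lie at a distance greater than $2\varepsilon$ from $\partial\Omega$
and from $\partial G$. Write $B_\rho(y)=\{x:|x-y|<\rho\}$. Potentials are
subject to
\begin{equation}
q\in C^2(\mathbb{R}^3),\qquad q\geq0,\qquad q=0\text{ outside }G. \label{q}
\end{equation}

\subsection{The main result}

For a source at $x_0$ put $r=|x-x_0|$. We call a function $h$ \emph{radiating}
if $h=O(1/r)$ and $\partial_rh-ikh=o(1/r)$ as $r\to\infty$. For every real $k$
the equation
\begin{equation}
\Delta u+k^2u-q(x)u=-\delta(x-x_0),\qquad x\in\mathbb{R}^3, \label{u}
\end{equation}
has exactly one radiating solution $u(x,x_0,k)$, see \cite{V}. It is the sum of
the incident and the scattered waves,
\[
u=u_0+u_s,\qquad u_0(x,x_0,k)=\frac{e^{ik|x-x_0|}}{4\pi|x-x_0|}.
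\]
Fix any nonempty interval $(a,b)\subset\mathbb{R}$.

\medskip
\textbf{Inverse Problem 1 (IP1).} Find $q$ in $\Omega$, given $q$ outside
$\Omega$ and given $|u(x,x_0,k)|$ for
\begin{equation}
x_0\in S,\qquad x\in B_\varepsilon(x_0)\setminus\{x_0\},\qquad k\in(a,b).
\label{data}
\end{equation}

\textbf{Theorem 1} (\cite[Theorem 1]{K1}). \emph{Let $q_1,q_2$ satisfy
\eqref{q} and coincide outside $\Omega$, and let $u_1,u_2$ be the corresponding
radiating solutions of \eqref{u}. If $|u_1|=|u_2|$ on the set \eqref{data},
then $q_1\equiv q_2$.}

\medskip
The difficulty is to pass from $|u_1|=|u_2|$ to $u_1=u_2$. In \cite{K1} the
points $x,x_0$ are fixed and $k$ is varied. Local energy decay and a series
expansion for a hyperbolic equation show that $u_j$ has finitely many zeros in
$\im k\geq0$. These are divided out by Blaschke products, a dispersion relation
gives the phase of the quotient, and a Volterra equation in the time domain
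identifies the zeros.

We fix $k$ and vary $x$ instead, and need none of these steps. Equality of the
moduli means that $u_1-u_2=i\tau(u_1+u_2)$ with a real function $\tau$. Hence
the energy current of $u_1-u_2$ is $\tau^2$ times that of $u_1+u_2$. On a small
sphere around the source, the current of the sum points strictly outwards. The
difference has no source, so its total flux through the sphere is zero. This
forces $\tau=0$.

Apart from textbook analysis, the proof of Theorem 1 relies on one result, which
is also used in \cite{K1}.

\medskip
\textbf{Unique continuation} (\cite[Section 8.3]{CK}). \emph{Let $w\in C^2$
solve $\Delta w=cw$ in a connected open set, where $c$ is continuous. If $w$
vanishes in a ball, then it vanishes in the whole set.}

\subsection{Published results}

The only earlier proof of Theorem 1 known to us is that of \cite{K1}. It is
outlined again in \cite{K2}, and the same analysis of zeros is applied to other
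equations in \cite{K3,K4}. Klibanov and Romanov \cite{KR} read off line
integrals of $q$ directly from $|u_s|$ at high frequencies. This requires
segments from the source to the receiver that cross $\Omega$, and \eqref{data}
contains none. At a fixed frequency the phase has been recovered from other
data: plane waves with distant receivers \cite{N}, or superpositions of point
sources \cite{XZZ,ZSGL}. For a spherical incident wave, Novikov and Sivkin
\cite{NS} give approximate formulas, as well as an example of nonuniqueness in
which the source lies outside the region of measurements.

The idea that conservation of energy ties the phase to the intensity comes from
optics, where it takes the form of the transport of intensity equation
\cite{T,GRN}. Solutions of the Helmholtz equation with equal moduli are studied
in \cite{JP}. Passing to the sum and the difference is a common device in phase
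retrieval. We have not found our Lemma 3, or its use at a point source, in the
literature. Lemmata 1 and 2 are versions of classical facts, Agmon's resolvent
estimate \cite{A} and the first term of geometrical optics, and we prove them in
full. The last step, the reduction to line integrals, is the same as in
\cite{K1}.

Section 3 contains the entire proof of Theorem 1. The other sections are
supplements. Section 2 states the three remaining theorems of \cite{K1} and a
single frequency version of Theorem 1, and sections 4--6 prove them.

\section{Other problems and results}

In the second problem of \cite{K1} the total wave is replaced by the scattered
wave.

\medskip
\textbf{Theorem 2} (\cite[Theorem 2]{K1}). \emph{Let $q_1,q_2$ satisfy
\eqref{q}, coincide outside $\Omega$ and have no zeros on $S$. If
$|u_{s,1}|=|u_{s,2}|$ on the set \eqref{data}, then $q_1\equiv q_2$.}

\medskip
The third and the fourth problems use one distributed source. Let the real
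function $g\in C^4(\mathbb{R}^3)$ vanish outside $G$ and have no zeros in
$\overline{G}_1$. Let $v(x,k)$ be the radiating solution of
$\Delta v+k^2v-qv=-g$, let $v_0$ be this solution for $q=0$, and put
$v_s=v-v_0$.

\medskip
\textbf{Theorem 3} (\cite[Theorem 3]{K1}). \emph{Let
$q_1,q_2\in C^4(\mathbb{R}^3)$ satisfy \eqref{q} and coincide outside $\Omega$.
If $|v_1|=|v_2|$ on $S\times(a,b)$, then $q_1\equiv q_2$.}

\medskip
\textbf{Theorem 4} (\cite[Theorem 4]{K1}). \emph{Let
$q_1,q_2\in C^4(\mathbb{R}^3)$ satisfy \eqref{q}, coincide outside $\Omega$ and
have no zeros on $S$. If $|v_{s,1}|=|v_{s,2}|$ on $S\times(a,b)$, then
$q_1\equiv q_2$.}

\medskip
The flux argument also shows that IP1 needs no interval of frequencies.

\medskip
\textbf{Theorem 5.} \emph{Theorem 1 remains true if the interval $(a,b)$ in
\eqref{data} is replaced by a single real number $k\neq0$.}

\medskip
\textbf{Remark 1.} A by-product of the method of zeros is the recovery of the
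phase at a single receiver \cite[Corollary 1]{K1}. This is not a part of
Theorem 1, and we neither use it nor reprove it.

\section{Proof of Theorem 1}

Whenever a source $x_0\in S$ is fixed, we take it as the origin and omit it from
the notation, so that $r=|x|$. The norm of $L^2(G)$ is denoted by $\|\cdot\|$,
and $d$ is the diameter of $G$.

\subsection{Functions $u$ and $u_s$}

Put
\[
(R_kf)(x)=\int_G\frac{e^{ik|x-z|}}{4\pi|x-z|}f(z)\,dz .
\]
For $f\in L^2(G)$ this function is continuous, and by the Cauchy--Schwarz
inequality
\begin{equation}
|(R_kf)(x)|\leq C\|f\|,\qquad x\in\mathbb{R}^3,\quad\im k\geq0. \label{CS}
\end{equation}
The forward problem is equivalent to the Lippmann--Schwinger equation
$u+R_k(qu)=u_0$. The operator $R_k$ is compact in $L^2(G)$, and both $R_k$ and
$u_0\in L^2(G)$ are entire in $k$. For real $k$ the operator $I+R_kq$ is
injective by uniqueness for \eqref{u}. So it is invertible, and its inverse is
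analytic in $k$. Therefore $u_s(x,k)=-R_k(qu)(x)$ is real analytic in
$k\in\mathbb{R}$, and so are $|u_s|^2$ and, for $x\neq0$, $|u|^2$.

\subsection{Lemmata 1--3}

\textbf{Lemma 1.} \emph{If $\im k\geq0$ and $k\neq0$, then
$\|R_kf\|\leq2d|k|^{-1}\|f\|$.}

\medskip
\textbf{Proof.} On $G$, the operator $R_k$ is the convolution with
$e^{ik|z|}/(4\pi|z|)$ cut off to $|z|<d$. The Fourier transform of this kernel
is
\[
\int_0^de^{ikt}\frac{\sin(t|\xi|)}{|\xi|}\,dt
=\frac1{ik}\left(e^{ikd}\frac{\sin(d|\xi|)}{|\xi|}
-\int_0^de^{ikt}\cos(t|\xi|)\,dt\right).
\]
Its modulus is at most $2d/|k|$, and Plancherel's theorem applies. $\square$

\medskip
\textbf{Lemma 2.} \emph{Let $A(x)=\int_0^1q(tx)\,dt$ be the mean value of $q$
between the source and $x$. For $k>0$ define $E(x,k)$ by
\begin{equation}
8\pi ik\,u_s=e^{ikr}A+E. \label{as}
\end{equation}
Then $E(\cdot,k)\in C^1(\mathbb{R}^3)$. As $k\to\infty$, the function $E$ stays
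uniformly bounded in $G$ and tends to zero at every point of $G$.}

\medskip
\textbf{Proof.} We have $A\in C^2(\mathbb{R}^3)$ and $rA=\int_0^rq(sx/r)\,ds$.
Thus $\partial_r(rA)=q$, and $A$ is homogeneous of degree $-1$ for $r>d$. In
particular, $e^{ikr}A$ is radiating and $f=\Delta A-qA$ is $O(r^{-3})$ at
infinity. Next,
\[
(\Delta+k^2)(e^{ikr}A)=e^{ikr}\Big(\frac{2ik}{r}\partial_r(rA)+\Delta A\Big)
=8\pi ik\,qu_0+e^{ikr}\Delta A .
\]
No $\delta$-function arises at the origin, since $e^{ikr}A$ is Lipschitz.
Comparing with $(\Delta+k^2)u_s=qu_0+qu_s$, we see that the continuous radiating
function $E$ satisfies
\[
(\Delta+k^2)E=qE-e^{ikr}f .
\]
The right hand side is bounded, so $E\in C^1$. Apply Green's representation
formula in a ball whose radius tends to infinity. The boundary terms disappear
because $E$ is radiating, and we get
\begin{equation}
E=F-R_k(qE),\qquad
F(x,k)=\int_{\mathbb{R}^3}e^{ik(|x-z|+|z|)}\frac{f(z)}{4\pi|x-z|}\,dz. \label{E}
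\end{equation}

The integral converges absolutely, with a bound independent of $x\in G$ and $k$.
The gradient of $z\mapsto|x-z|+|z|$ is nonzero off the segment $[0,x]$.
Integrating first over the ellipsoids $|x-z|+|z|=t$, we therefore obtain
$F(x,k)=\int e^{ikt}\phi_x(t)\,dt$ with $\phi_x\in L^1(\mathbb{R})$. By the
Riemann--Lebesgue lemma $F(x,k)\to0$, and by dominated convergence $\|F\|\to0$.
Lemma 1 and \eqref{E} give $\|E\|\leq2\|F\|$ for large $k$. By \eqref{CS},
$E-F=-R_k(qE)$ then tends to zero uniformly. $\square$

\medskip
The next lemma recovers the phase. Let $J(h)=\im(\overline h\,\partial_rh)$ be
the radial energy current of $h$. For a complex constant $\lambda$ and a real
$C^1$ function $\tau$ we have
\begin{equation}
J(\lambda\tau h)=|\lambda|^2\tau^2J(h), \label{J}
\end{equation}
because the term containing $\partial_r\tau$ is real.

\medskip
\textbf{Lemma 3.} \emph{Let $B=B_\rho(0)$, and let
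$h_1,h_2\in C^1(B\setminus\{0\})$ satisfy $|h_1|=|h_2|$ and $J(h_1+h_2)>0$.
Suppose that $w=h_1-h_2$ extends to a $C^2$ solution of $\Delta w=cw$ in $B$,
with a real coefficient $c(x)$. Then $w=0$ in $B$.}

\medskip
\textbf{Proof.} The function $p=h_1+h_2$ has no zeros, since $J(p)>0$. Also,
$\re(w\overline p)=|h_1|^2-|h_2|^2=0$. Hence $w=i\tau p$ with a real
$\tau\in C^1(B\setminus\{0\})$. For $0<t<\rho$, \eqref{J} and Green's formula
give
\[
\int_{r=t}\tau^2J(p)\,dS=\im\int_{r=t}\overline w\,\partial_rw\,dS
=\im\int_{r<t}\big(|\nabla w|^2+c|w|^2\big)\,dx=0 .
\]
Since $J(p)>0$, it follows that $\tau=0$. $\square$

\subsection{Proof of Theorem 1}

Let $N$ be the open $\varepsilon$-neighborhood of $\mathbb{R}^3\setminus G_1$.
It is connected, contains $S$ and does not meet $\Omega$. Fix a source on $S$.
In the difference $w=u_1-u_2=u_{s,1}-u_{s,2}$ the $\delta$-functions cancel, so
$w$ is a $C^2$ solution of
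\begin{equation}
\Delta w=(q_1-k^2)w\quad\text{in }N. \label{w}
\end{equation}
By analyticity in $k$ (section 3.1), $|u_1|=|u_2|$ for $0<r<\varepsilon$ and all
$k>0$.

Put $\sigma=u_{s,1}+u_{s,2}$. By \eqref{as}, for each $k>0$ this function is
continuous and has a bounded gradient near the origin. Since
$2\pi r(u_1+u_2)=e^{ikr}+2\pi r\sigma$, formula \eqref{J} gives
\begin{equation}
\lim_{x\to0}\,(2\pi r)^2J(u_1+u_2)=k+2\pi\im\sigma(0,k). \label{lim}
\end{equation}
By Lemma 2, $\sigma(0,k)\to0$ as $k\to\infty$, so this limit is positive for
every large $k$. For such $k$, Lemma 3 shows that $w=0$ in a small ball around
the source. By \eqref{w} and unique continuation,
\begin{equation}
u_{s,1}(x,k)=u_{s,2}(x,k)\quad\text{for all }x\in N\text{ and all large }k.
\label{eq}
\end{equation}

Letting $k\to\infty$ in \eqref{as}, we find $A_1(x)=A_2(x)$ for $x\in S$. The
source was an arbitrary point of $S$, so the integral of $q_1-q_2$ over every
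chord of $S$ is zero. Since $G_1$ is convex and $q_1=q_2$ outside it, the
integral over every straight line is zero. Integrating first along lines
orthogonal to $\xi$, we get $\int(q_1-q_2)e^{-i\xi\cdot x}dx=0$ for every
$\xi\in\mathbb{R}^3$. Hence $q_1\equiv q_2$. $\square$

\section{Proof of Theorem 2}

Fix a source on $S$. Differentiation of \eqref{E} at $x=0$ gives
\[
\frac1k\nabla E(0,k)=\int_{\mathbb{R}^3}\frac z{|z|}\Big(\frac1{k|z|}-i\Big)
\frac{e^{ik|z|}}{4\pi|z|}\big(e^{ik|z|}f-qE\big)\,dz .
\]
The part containing $1/(k|z|)$ is $O(1/k)$, since $E$ is uniformly bounded in
$G$. In the other part, the term with $f$ tends to zero by the Riemann--Lebesgue
lemma, and the term with $qE$ is $O(\|E\|)=o(1)$. Thus $\nabla E(0,k)=o(k)$.

Let $\alpha=q_1(0)+q_2(0)\neq0$ and
\[
p=8\pi ik(u_{s,1}+u_{s,2})=e^{ikr}(A_1+A_2)+E_1+E_2 .
\]
Since $A_j(0)=q_j(0)$, we have, as $k\to\infty$,
\[
p(0,k)=\alpha+o(1),\qquad
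\limsup_{x\to0}\big|k^{-1}\partial_rp-i\alpha\big|=o(1).
\]
Hence $\liminf_{x\to0}k^{-1}J(p)=\alpha^2+o(1)$. By \eqref{J}, for every large
$k$ we get $J(u_{s,1}+u_{s,2})>0$ in a small punctured ball around the source.
By analyticity in $k$, $|u_{s,1}|=|u_{s,2}|$ there. Lemma 3 with $h_j=u_{s,j}$,
equation \eqref{w} and unique continuation give \eqref{eq}. The last paragraph
of section 3.3 completes the proof. $\square$

\section{Proofs of Theorems 3 and 4}

Here the receivers fill only a surface, and Lemma 3 does not apply. We keep two
ideas of \cite{K1}: the continuation to complex $k$, and the use of the gap
between $S$ and $\Omega$. Working with the ratio of the two fields makes it
unnecessary to locate their zeros. As in \cite{K1}, the problem with known phase
is settled by the theorem of Bukhgeim and Klibanov, in the following form.

\medskip
\textbf{Theorem} (\cite{BK}; \cite[Theorem 3.2]{K5}). \emph{Let
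$W_1,W_2\in C^3(\overline G_1\times[0,\infty))$ satisfy
$\partial_t^2W_j=\Delta W_j-q_jW_j$, $W_j(x,0)=g(x)$ and
$\partial_tW_j(x,0)=0$, where $g$ has no zeros in $\overline G_1$. If $W_1$ and
$W_2$ have the same Dirichlet and Neumann data on $S\times(0,\infty)$, then
$q_1=q_2$ in $G_1$.}

\subsection{Functions $v$ and $v_s$}

Enlarging $G$, we may assume that it contains the supports of $g$ and of the
potentials. Put $H=-\Delta+q$ and $T_k=R_k(I+qR_k)^{-1}$, so that $v=T_kg$. By
Lemma 1 and the analytic Fredholm theorem, $v(x,k)$ is meromorphic in
$k\in\mathbb{C}$.

Let $|k|\to\infty$ with $\im k\geq0$. For $f\in L^2(G)$, Lemma 1 and \eqref{CS}
give $T_kf(x)=R_kf(x)+O(1/|k|)$. This tends to zero by the Riemann--Lebesgue
lemma in the variable $|x-z|$. Also, $T_k(H-k^2)\varphi=\varphi$ for
$\varphi\in C^2$ with support in $G$. Taking $\varphi=g$ and $\varphi=Hg$, we
obtain $v=-k^{-2}g-k^{-4}Hg+k^{-4}T_kH^2g$. Together with the same formula for
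$q=0$, this yields
\begin{equation}
v(x,k)=-\frac{g(x)+o(1)}{k^2},\qquad v_s(x,k)=-\frac{q(x)g(x)+o(1)}{k^4}.
\label{v}
\end{equation}

\subsection{Proofs of Theorems 3 and 4}

Fix $x\in S$. Let $h_j(k)=v_j(x,k)$ for Theorem 3, and $h_j(k)=v_{s,j}(x,k)$ for
Theorem 4. By \eqref{v}, the meromorphic function $Q=h_1/h_2$ tends to $1$ at
infinity in $\im k\geq0$. The identity $Q(k)\overline{Q(\overline k)}=1$ holds
on $(a,b)$, and hence in $\mathbb{C}$. So $Q$ tends to $1$ in the lower
half-plane too. Therefore $Q-1$ is a convergent power series in $1/k$ for large
$|k|$.

Take $k=is$ with large $s>0$. The function $w=v_1-v_2$ decays at infinity and
solves $(-\Delta+s^2+q_1)w=(q_2-q_1)v_2$. Since $q_1\geq0$, the maximum
principle gives $|w|\leq R_{is}|(q_2-q_1)v_2|$, which is
$O(e^{-\varepsilon s})$ on $S$. Thus
$Q(is)-1=w/h_2=O(s^4e^{-\varepsilon s})$, and all coefficients of the power
series vanish. Hence $w(\cdot,is)=0$ on $S$, and by the maximum principle also
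outside $G_1$.

Let $V_j$ solve $\partial_t^2V_j=\Delta V_j-q_jV_j$ in
$\mathbb{R}^3\times(0,\infty)$ with $V_j(x,0)=0$ and $\partial_tV_j(x,0)=g(x)$.
Since $g,q_j\in C^4$, successive approximations in Kirchhoff's formula give
$V_j\in C^4$. By conservation of energy, the $L^2(\mathbb{R}^3)$ norm of $V_j$
is at most $t\|g\|$. Its Laplace transform is therefore the unique $L^2$
solution of $(-\Delta+s^2+q_j)v=g$, which is $v_j(\cdot,is)$. Uniqueness for the
Laplace transform gives $V_1=V_2$ outside $G_1$. The theorem above, applied to
$W_j=\partial_tV_j$, yields $q_1\equiv q_2$. $\square$

\section{Proof of Theorem 5}

We use two more classical results.

\medskip
\textbf{Rellich's theorem} (\cite[Chapter 2]{CK}). \emph{Let $k>0$, and let $h$
be a radiating solution of $\Delta h+k^2h=0$ for $r\geq\rho$. If
$\int_{r=\rho}J(h)\,dS\leq0$, then $h=0$ for $r\geq\rho$.}

\medskip
\textbf{Completeness of products} (\cite{SU}; \cite[Chapter 5]{I}). \emph{Let
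$q_1,q_2$ be bounded in a ball $B\subset\mathbb{R}^3$. The products
$\varphi_1\varphi_2$ of solutions $\varphi_j\in H^2(B)$ of
$(\Delta+k^2-q_j)\varphi_j=0$ span a dense subspace of $L^1(B)$.}

\medskip
Since $u(x,x_0,-k)=\overline{u(x,x_0,k)}$, we may assume that $k>0$. Fix a
source on $S$. By Green's formula, the flux $\int_{r=t}J(u_j)\,dS$ does not
depend on $t$. Letting $t\to0$ as in \eqref{lim}, we find that it equals
$k/(4\pi)+\im u_{s,j}(0,k)$. This number is positive, since otherwise Rellich's
theorem and unique continuation would give $u_j=0$ for all $x\neq0$. Adding over
$j=1,2$ shows that the limit \eqref{lim} is positive at the given frequency. As
in section 3.3, $w=u_1-u_2$ vanishes in $N$.

What remains is the standard argument for data with known phase. Take a ball
$B\supset\overline G$ and $\varphi_1,\varphi_2$ as above. Multiply
$(\Delta+k^2-q_2)w=(q_1-q_2)u_1$ by $\varphi_2$ and integrate by parts. Since
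$w$ has compact support in $B$, the function
\[
h(y)=\int_\Omega u_1(z,y,k)(q_1-q_2)(z)\varphi_2(z)\,dz
\]
vanishes at every source $y\in S$. By the reciprocity relation
$u_1(z,y,k)=u_1(y,z,k)$, the function $h$ is the radiating solution of
\[
(\Delta+k^2-q_1)h=-(q_1-q_2)\varphi_2 .
\]
Its flux through $S$ is zero, and hence so is its flux through large spheres.
Rellich's theorem and unique continuation give $h=0$ outside $G_1$. Multiplying
the last equation by $\varphi_1$ and integrating by parts, we obtain
$\int_B(q_1-q_2)\varphi_1\varphi_2\,dx=0$. By completeness of products,
$q_1\equiv q_2$. $\square$

\end{document}
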